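\documentclass[twocolumn,aps,prl,amssymb]{revtex4}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Transition state resonances and reaction rates with errors independent of the number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum normal form series for a reaction across a saddle is rearranged so that it has no small denominators and remains valid for arbitrarily many anharmonic bath modes. For a class of analytic barriers the series is proved to be asymptotic, to all orders, to the exact thermal plateau rate at every temperature above crossover and to the lowest string of Gamov-Siegert resonances. The error bounds do not depend on the number of degrees of freedom, and no non-resonance condition is needed. For lattice baths the cost of the rate coefficients does not depend on the number of degrees of freedom either.
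\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Introduction.---}
How large may a reacting system be before a local theory of its transition state loses its accuracy? Many reactions take place in large molecules, on surfaces or in solution, where one unstable motion is coupled to a great number of vibrations. The thermal rate constant $k(\beta)$ is given by \cite{MST}
\begin{equation}\label{eq:MST}
k(\beta)Q_r=\int_0^\infty\! C(t)\,\ud t,\quad
C(t)=\tr\big(F\ue^{-\bar\tau\widehat H/\hbar}F\ue^{-\tau\widehat H/\hbar}\big).
\end{equation}
Here $Q_r$ is the reactant partition function, $F=\ui[\widehat H,\Theta(x)]/\hbar$ is the flux through the surface $x=0$, $\beta=\hbar/k_BT$, and $\tau=\beta/2+\ui t$. Up to a factor $2\pi\hbar$ this is the Laplace transform of the cumulative reaction probability $N(E)$. In condensed phases the integral is stopped at a time $t_p$ on the plateau that it reaches once the barrier has been crossed. Writing $Z_B$ for the partition function of the bath on the dividing surface, the dynamical information is contained in the transmission factor
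\begin{equation}\label{eq:kappa}
\kappa(t_p)=\frac{2\pi\beta}{Z_B}\int_0^{t_p}C(t)\,\ud t .
\end{equation}

For a parabolic barrier and a harmonic bath of any size the rate has been known since the work of Wolynes \cite{Wolynes}. Miller and coworkers included anharmonicity by perturbation theory at the saddle \cite{Miller90}. Schubert, Waalkens and Wiggins \cite{SWW} extended this to arbitrary order. Their {\em quantum normal form} (QNF) yields $N(E)$ and the Gamov-Siegert resonances from a local S-matrix when the bath frequencies are non-resonant (see also \cite{WSW08,GSWW10}). Low order corrections to thermal rates continue to be developed, including treatments of resonant modes \cite{PollakCao,RPI,Hill}. For a fixed number $f$ of degrees of freedom, expansions of barrier top resonances have been proved \cite{barriertop}.

Two obstacles appear when $f$ is large. The QNF is accurate only near the saddle, but even the zero point motion takes the system a distance of order $\sqrt{f\hbar}$ away from it. Moreover the frequencies become dense, so that the denominators of the QNF become arbitrarily small. For the bottom of a potential {\em well}, expansions that are uniform in $f$ were obtained by Sj\"ostrand and by Sordoni \cite{highdim}. We know of no such result for an anharmonic barrier, where real time dynamics is involved.

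In this Letter we prove that $\kappa$ and the lowest string of resonances have complete expansions in $\hbar$ whose coefficients and remainders are bounded independently of $f$, whatever the resonances among the bath frequencies (Theorems~1 and~2). Where the QNF exists, these expansions are those of the QNF (Theorem~3). We keep $\beta$ fixed, so the bath is fully quantum mechanical and contains of the order of $f$ thermal quanta.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em The saddle and its bath.---}
Let $\widehat H=-\frac12\hbar^2\Delta+V$ with
\begin{equation}
V(x,y)=-\tfrac12\lambda^2x^2+\tfrac12\la y,\Omega^2y\ra+U(x,y).
\end{equation}
Here $x$ is the reaction coordinate, $y\in\R^{f-1}$ describes the bath, and $\Omega$ is a positive symmetric matrix. The function $U$ is real and smooth, and its Taylor series starts with cubic terms. We suppose that it continues holomorphically in $x$ to a neighborhood of $\Sigma=\{|\im x|\le|\re x|\}$, and write $\|\cdot\|_\Sigma$ for the supremum over $\Sigma\times\R^{f-1}$. With indices $i$ running over all $f$ coordinates we make three assumptions.

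(A1) The force constants are summable: for $k\ge2$,
\[
\max_{i_1}\sum_{i_2,\dots,i_k}\|\pa_{i_1}\cdots\pa_{i_k}V\|_\Sigma\le\Lambda_k .
\]

(A2) The bath is stable: for some $\omega,m>0$ the potential $V_B(y)=V(0,y)$ satisfies $V_B''\ge\omega^2$ and $|\nabla V_B(y)|_\infty\ge m|y|_\infty$. For $\re\sigma\ge0$ the absolute row sums of $\ue^{-\sigma\Omega}$ are at most $\Lambda_0(1+|\sigma|)^d\ue^{-\omega\re\sigma}$.

(A3) The barrier is nowhere far from parabolic: $\sum_i\|\pa_x\pa_iU\|_\Sigma\le\delta$.

The number $\delta$ will be small in terms of $\lambda,\beta,\omega,m,\Lambda_2$ only. The examples will show that this leaves the cubic and higher force constants at the saddle unrestricted. We call a constant {\em uniform} if it depends only on $\lambda,\beta,\omega,m,d$, the $\Lambda_k$ and the orders and degrees involved, and so neither on $f$ nor on $\hbar\le1$. All positive constants $C,c,\nu$ and all $O$-terms below are uniform.

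Put $g=\sqrt\hbar$, scale all coordinates by $g$, and measure energies in units of $\hbar$. The Hamiltonian becomes
\begin{equation}
H=h+H_B+W,\qquad h=\tfrac12(p^2-\lambda^2x^2),
\end{equation}
with $W=g^{-2}[U(gx,gy)-U(0,gy)]$ and $H_B=\frac12|p_y|^2+V_B$. From now on $V_B$ denotes the scaled bath potential, which still obeys (A1) and (A2), and $U_B$ denotes its anharmonic part. Thus $Z_B=\tr\ue^{-\beta H_B}$. The main idea is to expand only in $W$, which is not extensive, and to keep the exact $H_B$ until the last step.

By a {\em weight} we mean a form $\varrho(y)=\sum_jw_jy_j^2$ with $w_j\ge0$ and $\sum_jw_j\le1$. A function $M$ is {\em local} if $|M|\le C\sum_jw_j(1+|x|+|y_j|)^q$ for such $w_j$ and some degree $q$. By (A3) there is a weight $\varrho_0$ with
\begin{equation}\label{eq:Wbound}
|W|+|x\pa_xW|\le3\delta\,(|x|^2+\varrho_0),\qquad x\in\Sigma .
\end{equation}
By (A1) and Taylor's formula, for every $N\ge1$,
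\begin{equation}\label{eq:Taylor}
W=\sum_{k=1}^{N-1}g^kW_k+g^NW_R .
\end{equation}
Here $W_R$ is local, and $W_k$ is a homogeneous polynomial of degree $k+2$ whose coefficients have a uniformly bounded absolute sum. Each $\pa_jU_B$ has an expansion of the same kind with degrees $k+1$.

Let $\mu$ be the distribution of $y$ in the Gibbs state of $H_B$, or in the ground state if $\beta=\infty$, and let $v=\coth(\beta\omega/2)/2\omega$. Since $V_B-\omega^2|y|^2/2$ is convex, the density of $\mu$ is $\ue^{-|y|^2/2v}$ times a log-concave function \cite{BL}. Such a measure satisfies \cite{BGL} the Poincar\'e and logarithmic Sobolev inequalities
\begin{equation}\label{eq:LSI}
\operatorname{Var}(\psi)\le v\!\int\!|\nabla\psi|^2\ud\mu,\quad
\operatorname{Ent}(\psi^2)\le2v\!\int\!|\nabla\psi|^2\ud\mu,
\end{equation}
and $\int\ue^{s(y_j-\bar y_j)}\ud\mu\le\ue^{vs^2/2}$, where $\bar y$ is the mean. The mean force $\int\nabla V_B\,\ud\mu$ vanishes, so (A1) and (A2) give $m|\bar y|_\infty\le|\nabla V_B(\bar y)|_\infty\le\Lambda_2\sqrt v$. Set $\varepsilon_0=1/(8v)$. For every weight $\varrho$, Jensen's inequality and the Golden-Thompson inequality \cite{Simon} now give
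\begin{equation}\label{eq:static}
\int\ue^{\varepsilon_0\varrho}\,\ud\mu\le C,\qquad
\tr\ue^{-\beta H_B+\varepsilon_0\varrho}\le CZ_B .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Propagation in complex time.---}
Assume $\beta\lambda<2\pi$, i.e., a temperature above the crossover to deep tunneling. Write $\tau=b+\ui t$ with $b=\beta/2$ and $t\ge0$. Let $\gamma_0\psi=\psi|_{x=0}$ and $\gamma_1\psi=\pa_x\psi|_{x=0}$, and define operators on the bath by $K_{ll'}=\gamma_l\ue^{-\tau H}\gamma_{l'}^*$. Since $H$ is unbounded below, $\ue^{-\tau H}$ stands for the Feynman-Kac kernel at real $\tau$ near $b$ and for its analytic continuation in $\tau$, which is constructed below. From $F=(\gamma_0^*\gamma_1-\gamma_1^*\gamma_0)/2\ui$ we get
\begin{equation}\label{eq:CK}
C(t)=\tfrac12\re\tr\big(K_{11}^*K_{00}-K_{01}^*K_{10}\big).
\end{equation}

We combine complex dilation \cite{AC} with exponential weights \cite{Davies}. The essential choice is a dilation angle that decreases like $1/t$. It is large enough to make the barrier confining, and small enough that a hot bath cannot undo the confinement. Let $H_\theta$ arise from $H$ by $x\to\ue^{\ui\theta}x$, where
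\begin{equation}\label{eq:theta}
\theta=\min\big(\tfrac12\arg\tau,\ \tfrac\pi2-\arg\tau\big)\le\tfrac\pi6 ,
\end{equation}
and let $H^0_\theta$ be $H_\theta$ without $W$. Write $\tau\ue^{-2\ui\theta}=b_1+\ui t_1$. On both branches of \eqref{eq:theta} one has $b_1\ge b$ and $|\tau|\theta\le2b$.

Let $M_1,\dots,M_n$ be local functions, and let $a_0,\dots,a_n$ be positive with sum $1$. Let each $G_k$ be $\ue^{-a_k\tau H_\theta}$ or $\ue^{-a_k\tau H_\theta^0}$, with the second choice for $G_0$ and $G_n$. Denoting Schatten norms by $\|\cdot\|_q$, we will show that
\begin{equation}\label{eq:master}
\|\gamma_lG_nM_nG_{n-1}\cdots M_1G_0\gamma_{l'}^*\|_2\le
\frac{C|\tau|^\nu Z_B^{1/2}}{(a_0a_n)^{3/4}} .
\end{equation}
For local functions of $y$ alone the same proof, without the variable $x$, gives
\begin{equation}\label{eq:masterB}
\|\ue^{-a_n\tau H_B}M_n\cdots M_1\ue^{-a_0\tau H_B}\|_2\le C|\tau|^\nu Z_B^{1/2}.
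\end{equation}

Splitting each $M_k$ in proportion to the terms of its majorant, we may assume $|M_k|\le(1+|x|+|y_{j_k}|)^q$. Take the weight $\varrho=n^{-1}\sum_ky_{j_k}^2$. We regard the product as an evolution in $s\in[0,1]$ in which $M_k$ acts at $s=a_0+\dots+a_{k-1}$, and multiply the evolving state by $\ue^{\phi}$, where
\begin{equation}
\phi=-\tfrac12\alpha(s)x^2+\eta(s)(x^2+\varrho).
\end{equation}
Here $\eta(s)=\varepsilon_1(s-k/n)/|\tau|$ after $k$ insertions, $\varepsilon_1$ is small, and $\alpha$ is chosen below. As $\eta(0)=\eta(1)=0$ and $\phi$ is quadratic in $x$, the factors $\gamma_l$ and $\gamma_{l'}^*$ are unaffected. The jumps of $\eta$ replace $M_k$ by $M_k\exp[-\varepsilon_1(x^2+\varrho)/n|\tau|]$, which is bounded by $C|\tau|^{q/2}$.

Between insertions the state obeys $\pa_s\psi=-L\psi$ with $L=\tau\ue^{\phi}H_\theta\ue^{-\phi}-\pa_s\phi$. Using $\ue^\phi p\,\ue^{-\phi}=p+\ui\phi_x$ and completing squares, we find
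\begin{equation}\label{eq:ReL}
\re L=\frac{b_1}2\Big(p-\frac{t_1}{b_1}\phi_x\Big)^2+\frac b2\Big|p_y-\frac tb\phi_y\Big|^2+bV_B+P,
\end{equation}
where
\begin{equation}
\begin{split}
P={}&-\pa_s\phi-|\tau|^2\Big(\frac{\phi_x^2}{2b_1}+\frac{|\phi_y|^2}{2b}\Big)\\
&-\tfrac12\lambda^2x^2\re(\tau\ue^{2\ui\theta})+\re\big[\tau W(\ue^{\ui\theta}x,y)\big].
\end{split}
\end{equation}
The last term is absent for $H^0_\theta$.

First set $\eta=W=0$. If $\arg\tau\ge\pi/3$, then $\re(\tau\ue^{2\ui\theta})=-b$, and $\alpha=0$ gives $P=\lambda^2bx^2/2$. If $\arg\tau\le\pi/3$, then $b_1=|\tau|\le2b$ and $\re(\tau\ue^{2\ui\theta})=(b^2-t^2)/|\tau|$. In this case fix $\xi$ with $\lambda b<\xi<\pi$ and take
\[
\alpha(s)=\frac{\xi}{|\tau|}\tan\big[\xi(s-\tfrac12)\big].
\]
This solves $\alpha'-|\tau|\alpha^2=\xi^2/|\tau|$ and gives $P\ge(\xi^2-\lambda^2b^2)x^2/4b$. In both cases $P\ge2\varepsilon_2x^2$ with a uniform $\varepsilon_2>0$.

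Since $|\eta|,|\eta'|\le\varepsilon_1/|\tau|$ and $|\nabla\varrho|^2\le4\varrho$, the terms containing $\eta$ are $O(\varepsilon_1)(x^2+\varrho)$. Since $W$ is real for real $x$, \eqref{eq:Wbound} gives
\[
\big|\re[\tau W(\ue^{\ui\theta}x,y)]\big|\le3\delta(b+|\tau|\theta)(x^2+\varrho_0).
\]
The right side is $O(\delta)(x^2+\varrho_0)$ for all $t$, which is the reason for \eqref{eq:theta}. The shifts of the momenta in \eqref{eq:ReL} are gradients and can be removed by a gauge transformation. For small $\delta$ and $\varepsilon_1$, therefore, $\re L(s)$ is bounded below by an operator unitarily equivalent to
\begin{equation}\label{eq:A}
A=\tfrac12bp^2+\varepsilon_2x^2+bH_B-\tfrac14\varepsilon_0(\varrho_0+\varrho),
\end{equation}
and $\tr\ue^{-2A}\le CZ_B$ by \eqref{eq:static}.

As $\varepsilon_0\le b\omega^2/4$, the forms $L(s)$ are bounded and, after adding a constant, coercive on the form domain of the harmonic oscillator. They therefore generate bounded propagators \cite{Lions}. These propagators define the product in \eqref{eq:master}, whose factors $G_k$ need not be bounded.

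Let $e_1\le e_2\le\cdots$ be the eigenvalues of $A$. The logarithmic derivative of the Gram determinant of $r$ solutions is $-2$ times the trace of $\re L$ over their span. By Ky Fan's minimum principle it is at most $-2(e_1+\dots+e_r)$. Hence the product of the $r$ largest singular values of the propagator $S$ over an interval of length $a$ is at most $\ue^{-a(e_1+\dots+e_r)}$. By Weyl's majorization lemma \cite{Simon}, these inequalities for all $r$ imply
\begin{equation}\label{eq:Schatten}
\|S\|_{2/a}\le(\tr\ue^{-2A})^{a/2}\le(CZ_B)^{a/2}.
\end{equation}

On the first interval the evolution factorizes. Its bath factor obeys \eqref{eq:Schatten}. Its $x$-factor applied to $\gamma_{l'}^*$ is a function $\chi_s(x)$ given by Mehler's formula. For $l'=0$ it is, up to a phase,
\[
\ue^{(\eta-\alpha/2)x^2}\Big(\frac{\lambda}{2\pi\sin\lambda s\tau}\Big)^{1/2}
\ue^{-\frac12\lambda\ue^{2\ui\theta}x^2\cot\lambda s\tau},
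\]
and for $l'=1$ there is a further factor $\lambda x/\sin\lambda s\tau$. For $s\le c|\tau|^{-2}$ the real part of the total exponent is at most $-bx^2/(4s|\tau|^2)$, so $\|\chi_s\|\le Cs^{-1/4-l'/2}$. For larger $s$ the norm does not increase, because the $x$-part of $\re L$ is positive. Thus $\|\chi_{a_0}\|\le C|\tau|^{3/2}a_0^{-3/4}$. The last interval is treated in the same way by taking adjoints. H\"older's inequality with the exponents $2/a_k$ now proves \eqref{eq:master}.

It remains to connect these products with $K_{ll'}$. Duhamel's formula gives, for $N\ge2$,
\begin{equation}\label{eq:Dyson}
\gamma_l\ue^{-\tau H_\theta}\gamma_{l'}^*=\sum_{n=0}^{N}(-\tau)^n\!\int\!\gamma_lG_nW\cdots WG_0\gamma_{l'}^*\,\ud a .
\end{equation}
The integrals are over simplices, and $W$ is evaluated at $\ue^{\ui\theta}x$. Every $G_k$ is formed with $H^0_\theta$, except for $G_{N-1}$ in the term $n=N$. The integrals converge by \eqref{eq:master}.

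The lower bound on $\re L$ survives small changes of $\tau$ and $\theta$. It also survives convex combinations of admissible $\phi$, since $P$ is concave in $\phi$. The forms are holomorphic in these parameters, and imaginary increments of $\theta$ and $\phi$ act by unitary conjugation. As usual in the dilation method, it follows that \eqref{eq:Dyson} is holomorphic in $\tau$, is independent of $\phi$, and depends on $\theta$ only through a factor $\ue^{\ui(1+l+l')\theta}$. At real $\tau$ and $\theta=0$ it is the Feynman-Kac kernel. So, apart from this phase, it equals $K_{ll'}$ for all $t\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Reaction rates.---}
We insert \eqref{eq:Taylor} into \eqref{eq:Dyson}, both with $2N$ in place of $N$. By \eqref{eq:master}, the last term of \eqref{eq:Dyson} and all other terms of order $g^{2N}$ or higher contribute $O(g^{2N}|\tau|^\nu)Z_B$ to \eqref{eq:CK}. The remaining terms contain only $H^0_\theta$ and monomials. Each is an integral of a factor in $x$ times a factor in $y$.

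The $x$-factor of each kernel is $(\lambda/2\pi\sin\lambda\tau)^{1/2}$ times a Gaussian moment. Its covariance is
\begin{equation}\label{eq:Delta}
\Delta(\sigma,\sigma')=\frac{\sin\lambda\sigma\,\sin\lambda(\tau-\sigma')}{\lambda\sin\lambda\tau},
\end{equation}
where $\sigma$ precedes $\sigma'$ on the segment $[0,\tau]$. The derivatives in $\gamma_1$ contribute $\sin\lambda\sigma$, $\sin\lambda(\tau-\sigma)$ or $\lambda$, each divided by $\sin\lambda\tau$. Since $|\sin\lambda\tau|\ge c\,\ue^{\lambda t}$, all these quantities are bounded. The two $x$-factors in \eqref{eq:CK} together are thus $O(\ue^{-\lambda t})$.

After division by $Z_B$, the $y$-factor is a thermal correlation function $\la\cdots\ra$ of the operators $y_j(\sigma)=\ue^{\sigma H_B}y_j\ue^{-\sigma H_B}$. They are ordered along the closed time contour \cite{Keldysh} $\mathcal C$ consisting of the segments $[0,\tau]$ and $[\tau,\beta]$. By \eqref{eq:masterB} and the Cauchy-Schwarz inequality, every such correlation function of local functions is $O(|\tau|^\nu)$.

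The equation of motion is $\pa_\sigma^2y=\Omega^2y+\nabla U_B(y)$. The correlation functions are periodic on $\mathcal C$, and their derivative in $\sigma$ jumps by $-\delta_{jj'}$ times the remaining correlation when $y_j(\sigma)$ passes a factor $y_{j'}$. The periodic Green function of $-\pa_\sigma^2+\Omega^2$ is
\begin{equation}\label{eq:D}
D(\sigma,\sigma')=\frac1{2\Omega}\sum_{r\ge0}\big(\ue^{-(u+r\beta)\Omega}+\ue^{-(\beta-u+r\beta)\Omega}\big),
\end{equation}
where $u$ is the later of the two arguments minus the earlier. For $\mathcal O=\prod_ry_{j_r}(\sigma_r)$ we obtain the exact identity
\begin{equation}\label{eq:DS}
\begin{split}
\la y_j(\sigma)\mathcal O\ra={}&\sum_rD_{jj_r}(\sigma,\sigma_r)\la\mathcal O_r\ra\\
&-\sum_{j'}\int_{\mathcal C}D_{jj'}(\sigma,\sigma')\la\pa_{j'}U_B(y(\sigma'))\,\mathcal O\ra\,\ud\sigma',
\end{split}
\end{equation}
where $\mathcal O_r$ is $\mathcal O$ without its $r$th factor.

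Now expand $\pa_{j'}U_B$ as in \eqref{eq:Taylor} and iterate. Each step either removes two factors $y$ or gains a power of $g$. We stop a term as soon as it carries $g^{2N}$ and estimate it by \eqref{eq:masterB}, so the process is finite. By (A2) and $\Omega^{-1}=\int_0^\infty\ue^{-s\Omega}\ud s$, the absolute row sums of $D$ are $O(|\tau|^d)$. Together with (A1) this bounds every sum over modes independently of $f$. Odd powers of $g$ involve an odd number of fields and drop out. Hence
\begin{equation}\label{eq:Cexp}
\frac{C(t)}{Z_B}=\sum_{k<N}\hbar^kc_k(t)+O(\hbar^N|\tau|^\nu),
\end{equation}
with $|c_k(t)|\le C|\tau|^\nu\ue^{-\lambda t}$. The coefficient $c_k$ is a finite sum of diagrams with lines $\Delta$ and $D$ and at most $2k$ vertices. Every vertex is connected to the reaction coordinate, and no differences of frequencies are divided by. We put $\kappa_k=2\pi\beta\int_0^\infty c_k\,\ud t$. The term without vertices is
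\[
c_0=\frac{\lambda^2\sin\lambda b\,\cosh\lambda t}{4\pi(\sin^2\lambda b+\sinh^2\lambda t)^{3/2}},
\]
which gives the parabolic barrier value $\kappa_0=\lambda b/\sin\lambda b$.

More can be said if $\pa_xV(0,y)=0$ for all $y$, as for every potential that is even in $x$. Then \eqref{eq:Wbound} holds with $\varrho_0=0$, and for $\arg\tau\ge\pi/3$ we may keep $\theta=\pi/6$. This gives $b_1\ge|\tau|/2$ and, for small $\delta$ and $\varepsilon_1$, $P\ge c|\tau|x^2-C\varepsilon_1\varrho$. For large $t$ the zero point energy in $x$ then adds $c|\tau|$ to the lower bound \eqref{eq:A}. So \eqref{eq:master} gains a factor $\ue^{-c|\tau|}$, and $|C(t)|\le CZ_B\ue^{-ct}$. The part of \eqref{eq:kappa} beyond $t=1+\ln^2\hbar$ is therefore smaller than any power of $\hbar$. Integrating \eqref{eq:Cexp} we arrive at the first result.

{\bf Theorem 1.} {\em Assume (A1)--(A3) with $\delta$ small, and let $\beta\lambda<2\pi$. The $\kappa_k$ are independent of $\hbar$ and uniformly bounded. For each $N$ there are uniform constants $C_N,\nu_N$ such that, for all $f$, $\hbar\le1$ and $t_p\ge1$,
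\begin{equation}\label{eq:thm1}
\Big|\kappa(t_p)-\sum_{k<N}\kappa_k\hbar^k\Big|\le C_N\big(\hbar^Nt_p^{\nu_N}+\ue^{-\lambda t_p/2}\big).
\end{equation}
If $\pa_xV(0,y)\equiv0$, then $\kappa(\infty)$ exists and differs from the sum by at most $C_N\hbar^N$.}

Applying \eqref{eq:thm1} with $N+1$ shows that in general the error is $O(\hbar^N)$ on the whole plateau $2N\lambda^{-1}|\ln\hbar|\le t_p\le\hbar^{-1/\nu_{N+1}}$. Since $\kappa_0\ge1$, these are relative errors of the rate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Resonances.---}
We define the resonances as the eigenvalues of $H_\theta$ at $\theta=\pi/4$. Let $E_B$ be the lowest eigenvalue of $H_B$, let $B=H_B-E_B$, and let $\hat n$ be the number operator of the oscillator with frequency $\lambda$. Then
\[
H_\theta-E_B=H_0+W,\qquad H_0=B-\ui\lambda(\hat n+\tfrac12),
\]
and $H_0$ is normal. We represent the bath on $L^2(\mu)$ with $\beta=\infty$, where $B$ has the form $\frac12\int|\nabla\psi|^2\ud\mu$. Let $\Pi$ be the projection on the constants.

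The inequalities \eqref{eq:LSI} have three consequences. First, $B$ has a gap of at least $\omega$. Second, $\varrho\le C(B+1)$ for every weight, by \eqref{eq:static} and the entropy inequality
\[
\varepsilon_0\!\int\!\varrho\psi^2\ud\mu\le\operatorname{Ent}(\psi^2)+\|\psi\|^2\ln\!\int\!\ue^{\varepsilon_0\varrho}\ud\mu .
\]
Third, by Gross' theorem \cite{BGL}, $\ue^{-sB}$ is a contraction from $L^2(\mu)$ to $L^q(\mu)$ once $s$ exceeds a value that depends only on $q<\infty$ and $\omega$. In particular $\ue^{-sB}(1-\Pi)=O(\ue^{-\omega s})$ on each $L^q(\mu)$ with $2\le q<\infty$.

Fix $n_1\ge0$, on which the constants may depend where indicated. Let $z$ lie on the circle of radius $r_0=\min(\lambda,\omega)/4$ about $-\ui\lambda(n_1+\frac12)$. Put $R_0=(H_0-z)^{-1}$, $Q=B+\lambda(\hat n+\frac12)$ and $X=Q^{-1/2}WR_0Q^{1/2}$. By \eqref{eq:Wbound}, $\|Q^{-1/2}WQ^{-1/2}\|\le C\delta$. On the spectral subspace $Q>5\lambda(n_1+1)$ we have $\|QR_0\|\le2$. The complementary subspace involves finitely many Hermite functions of $x$, with coefficients that are uniformly bounded in $L^q(\mu)$. Since $W/g$ is local, $W$ is $O(g)$ there. Thus $\|X\|\le C\delta+C_{n_1}g\le1/2$ for small $\delta$ and $g$, and
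\begin{equation}\label{eq:res}
(H_0+W-z)^{-1}=R_0Q^{1/2}(1+X)^{-1}Q^{-1/2}
\end{equation}
is bounded by $C_{n_1}$. The same holds for $sW$ with $0\le s\le1$. The circle therefore encloses exactly one eigenvalue $z_{n_1}$, and it is simple.

Let $\psi_{n_1}$ be the unperturbed eigenvector, and let $\mathcal G(z)$ be the expectation of \eqref{eq:res} in it. Let $\widetilde W$ be the polynomial part of \eqref{eq:Taylor}. The vectors $(\widetilde WR_0)^k\psi_{n_1}$ involve finitely many Hermite functions, and on each of them $R_0$ acts as
\begin{equation}\label{eq:Bres}
(B-\zeta)^{-1}=-\frac{\Pi}{\zeta}+\int_0^\infty\ue^{s\zeta}\ue^{-sB}(1-\Pi)\,\ud s ,
\end{equation}
with $|\zeta|\ge r_0$ and $\re\zeta\le\omega/4$. This operator is bounded on the spaces $L^q(\mu)$, so by H\"older's inequality these vectors are $O(g^k)$ in all of them. Hence $R_0\sum_{k<N}(-\widetilde WR_0)^k\psi_{n_1}$ solves $(H_0+W-z)\psi=\psi_{n_1}$ up to $O(g^N)$, and \eqref{eq:res} yields
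\begin{equation}\label{eq:G}
\mathcal G(z)=\sum_{k<N}\la\psi_{n_1},R_0(-\widetilde WR_0)^k\psi_{n_1}\ra+O(g^N).
\end{equation}

By \eqref{eq:Bres}, the terms of \eqref{eq:G} are absolutely summable combinations of integrals over $s=(s_1,s_2,\dots)$. The integrands are a factor bounded by $\ue^{\omega|s|/4}$, where $|s|=\sum s_i$, times a function $Y(g,s)=O(\ue^{-\omega|s|})$. The latter is a polynomial in imaginary time correlation functions of the ground state.

For these correlation functions \eqref{eq:DS} holds with $\mathcal C=\R$ and $D=\ue^{-|\sigma-\sigma'|\Omega}/2\Omega$. The row sums of $D$ are integrable, and all moments are bounded by H\"older's inequality and \eqref{eq:static}. So $Y=\sum_{k<M}g^kY_k(s)+O(g^M)$ for every $M$, uniformly in $s$ and in $g\le1$. On the interval $0<g\le\ue^{-\omega|s|/M}$ the polynomial is then $O(\ue^{-\omega|s|})$. The equivalence of norms on polynomials of fixed degree gives $Y_k=O(\ue^{-\omega|s|(1-k/M)})$, and taking $M>2k$ we get $Y_k=O(\ue^{-\omega|s|/2})$. The remainder after $4N$ terms is therefore bounded by
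\[
C\min(g^{4N},\ue^{-\omega|s|/2})\le Cg^N\ue^{-3\omega|s|/8},
\]
and we may integrate term by term. Odd orders again vanish. Finally $z_{n_1}=\oint z\,\mathcal G\,\ud z\big/\oint\mathcal G\,\ud z$, where the denominator is $-2\pi\ui+O(g)$. Restoring the units gives the second result.

{\bf Theorem 2.} {\em Assume (A1)--(A3) with $\delta$ small. For each $n_1\ge0$ and all $\hbar$ below a bound that is independent of $f$, there is exactly one resonance $E_{n_1}$ within distance $\hbar r_0$ of $\hbar E_B-\ui\hbar\lambda(n_1+\frac12)$. For every $N$,
\begin{equation}
\frac{E_{n_1}}{\hbar}-E_B=-\ui\lambda(n_1+\tfrac12)+\sum_{k=1}^{N-1}z_{n_1,k}\hbar^k+O(\hbar^N),
\end{equation}
where the coefficients and the remainder are bounded independently of $f$.}

The extensive zero point energy $E_B$ is real, so it does not enter the widths.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
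{\em The quantum normal form.---}
We now identify the coefficients. Fix $f$ and suppose that the eigenvalues $\omega_j$ of $\Omega$ are rationally independent. All identities in this section are between formal power series in $g$. In our units the construction of \cite{SWW} gives a unitary series $\mathcal U$, whose coefficients are polynomial differential operators, such that $\mathcal U^*H\mathcal U=H_{\rm QNF}(\widehat I,\widehat J)$. Here $\widehat I=h/\lambda$, and $\widehat J$ denotes the bath actions. The Rayleigh-Schr\"odinger series of a simple eigenvalue is invariant under this conjugation, which settles the case of the resonances.

The $c_k$ are the coefficients of the formal expansion of $C/Z_B$ in the whole of $U$, since \eqref{eq:DS} generates its Wick expansion. Conjugation by $\mathcal U$ turns $H$ into $H_{\rm QNF}$ and $\Theta$ into $\Theta+\mathcal X$. The commutator of $\Theta$ with a differential operator is supported at $x=0$. So each coefficient of $\mathcal X$ is a finite sum of terms $\gamma_l^*\mathcal B\gamma_{l'}$, where $\gamma_l$ is now a derivative of any order at $x=0$ and $\mathcal B$ is a polynomial bath operator. The flux operators have the same form. For two series $\mathcal X,\mathcal Y$ of this kind,
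\[
\begin{split}
&\tr\big(\ui[H_{\rm QNF},\mathcal X]\,\ue^{-\bar\tau H_{\rm QNF}}\mathcal Y\ue^{-\tau H_{\rm QNF}}\big)\\
&\qquad=-\pa_t\tr\big(\mathcal X\ue^{-\bar\tau H_{\rm QNF}}\mathcal Y\ue^{-\tau H_{\rm QNF}}\big).
\end{split}
\]
By Mehler's formula every coefficient of the last trace decays exponentially in $|t|$. Hence $\mathcal X$ does not contribute to $\int_0^\infty C\,\ud t=\frac12\int_\R C\,\ud t$, and we may use $H_{\rm QNF}$ with the original $\Theta$. This is the type of correlation function studied in \cite{GSWW10}.

For bath quantum numbers $\mathbf n$ write $E(I)=H_{\rm QNF}(I,\mathbf n+\frac12)$. In the spectral representation of $\widehat I$ this channel contributes
\[
\iint\ue^{-\bar\tau E(I)-\tau E(I')}\Big(\frac{E(I)-E(I')}{I-I'}\Big)^2\rho(I,I')\,\ud I\,\ud I' ,
\]
where $\rho=\tr[\delta(\widehat I-I)F_0\delta(\widehat I-I')F_0]$ and $F_0=\ui[\widehat I,\Theta]$. The function $\rho$ is smooth and, up to powers, is bounded by $\ue^{\pi\min(I,0)+\pi\min(I',0)}$. So all coefficients converge for $\beta\lambda<2\pi$. Half the integral over $t$ is $\pi\int E'(I)\ue^{-\beta E(I)}\rho(I,I)\,\ud I$. The parabolic barrier $E=\lambda I$ shows that $2\pi^2\rho(I,I)=(1+\ue^{-2\pi I})^{-1}$ \cite{MST}, which is the transmission probability of \cite{SWW}. Summing over $\mathbf n$ and integrating by parts gives the third result.

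{\bf Theorem 3.} {\em For rationally independent $\omega_j$, the series of Theorem~2 is that of $H_{\rm QNF}\big(-\ui(n_1+\frac12),\frac12,\dots,\frac12\big)-E_B$. The series of Theorem~1 is the thermal average of the QNF reaction probability,
\begin{equation}\label{eq:QNF}
\sum_k\kappa_k\hbar^k=\int\frac{\pi\,\ud I}{2\cosh^2\pi I}\,\frac{Z(I)}{Z_B},
\end{equation}
where $Z(I)=\sum_{\mathbf n}\ue^{-\beta H_{\rm QNF}(I,\mathbf n+1/2)}$ and the quotient is expanded in powers of $\hbar$.}

Thus the small denominators of the QNF and its growth with $f$ cancel from \eqref{eq:QNF} at every order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Examples.---}
We first check the assumptions. In normal mode coordinates the condition on $\ue^{-\sigma\Omega}$ holds with $d=0$. Suppose instead that the $y_j$ sit on a lattice, and that $\Omega^2$ has finite range and spectrum in a fixed compact interval above $\omega^2$. The function $u\mapsto\ue^{-\sigma(\sqrt u-\omega)}$ is bounded by $1$ on this interval and by $\ue^{C|\sigma|}$ on a fixed ellipse around it. By Bernstein's theorem on polynomial approximation, the entries of $\ue^{-\sigma(\Omega-\omega)}$ between sites at distance $r$ are $O(\ue^{C|\sigma|-cr})$. The Cauchy-Schwarz inequality over the sites within distance $C(1+|\sigma|)$ then gives the condition, with $d$ half the lattice dimension.

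Now take any polynomial anharmonicity of degree $N$ with summable force constants as in (A1). Multiply each monomial by $1-\tanh^{2N}(q/\ell)$ for every coordinate $q$ that it contains. This leaves the Taylor coefficients up to order $N$ unchanged and makes the row sums of the Hessian of $U$ of order $\ell$. So (A1)--(A3) hold for a small $\ell$ that is independent of $f$. The force constants that enter the coefficients are therefore arbitrary, and every mode may be anharmonic.

If all couplings on the lattice have finite range, the cost of $\kappa_k$ does not grow with $f$. For accuracy $\epsilon$ the integral of $c_k$ can be stopped at $t=C\ln(1/\epsilon)$. For these times the decay of $D$ allows us to drop all vertices farther than $C'\ln(1/\epsilon)$ from the reaction site, and to replace $D$ by a polynomial in $\Omega^2$ whose degree is of the same order. Only a number of force constants that is polynomial in $\ln(1/\epsilon)$ is needed. By contrast, a general polynomial of order $N$ in phase space has of the order of $f^N$ coefficients.

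We finally give the first correction for a potential that is even in $x$, in normal mode coordinates. Subscripts on $U$ denote derivatives at the saddle, and $v_j=\coth(\beta\omega_j/2)/2\omega_j$. To compute $Z(I)$ it suffices to remove the terms that do not commute with $\widehat I$, because the remaining conjugations preserve the trace over the bath. The parts of $x^2$ and $x^4$ that commute with $\widehat I$ are $-\widehat I/\lambda$ and $3(\widehat I^2-\frac14)/2\lambda^2$. Second order perturbation theory then gives $Z(I)/Z_B=\ue^{-\beta\lambda I}[1-\beta\hbar\Phi(I)+\cdots]$ with
\begin{equation}
\begin{split}
\Phi={}&\frac{U_{xxxx}}{16\lambda^2}\Big(I^2-\frac14\Big)\\
&-\frac{I}{4\lambda}\sum_k v_k\Big(U_{xxkk}-\sum_j\frac{U_{xxj}U_{jkk}}{\omega_j^2}\Big)\\
&+\sum_j\frac{U_{xxj}^2}{16\lambda^2}\bigg(\frac{\frac34-I^2-8\lambda v_jI}{\omega_j^2+4\lambda^2}-\frac{2I^2}{\omega_j^2}\bigg).
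\end{split}
\end{equation}
By \eqref{eq:QNF},
\begin{equation}\label{eq:k1}
\kappa_1=-\beta\,\Phi(-\pa_u)\,\frac{u/2}{\sin(u/2)}\bigg|_{u=\beta\lambda},
\end{equation}
and $z_{n_1,1}=\Phi\big(-\ui(n_1+\frac12)\big)$ with $v_j=1/2\omega_j$. Both sides of these formulas are continuous in the frequencies, so they also hold at Fermi resonances $\omega_i=\omega_j+\omega_k$, where the fourth order QNF is singular. Without the bath, $\Phi$ reduces to the quartic correction found in \cite{SWW}. Theorem~1 shows that $\kappa_0+\hbar\kappa_1$ is the exact infinite time transmission factor up to $C\hbar^2$, however large the bath.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\em Conclusions.---}
The accuracy of the normal form series for rates and resonances is governed by the anharmonicity per mode and not by the size of the system. Once the bath partition function or zero point energy has been taken out, the series approximates the exact quantum result to every order, even when $f\hbar\gg1$ and the frequencies are resonant. The recursion \eqref{eq:DS} computes it without forming the normal form of the bath.

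Several restrictions remain. The assumptions (A2) and (A3) are global. They admit the force constants of a system with Eckart and Morse potentials, but not its flat asymptotic regions. If $\pa_xV(0,y)$ does not vanish, we control a long plateau but not the limit $t_p\to\infty$. The ratio $Z_B/Q_r$ is an equilibrium quantity that must be found separately. We have not treated $N(E)$ at a single energy, resonances with an excited bath, or temperatures at and below crossover. It would be of particular interest to obtain bounds that are uniform in $f$ in the last of these cases, where the saddle is replaced by an instanton.

\begin{thebibliography}{99}
\bibitem{MST} W.~H. Miller, S.~D. Schwartz, and J.~W. Tromp, J. Chem. Phys. {\bf 79}, 4889 (1983).
\bibitem{Wolynes} P.~G. Wolynes, Phys. Rev. Lett. {\bf 47}, 968 (1981); E. Pollak, Chem. Phys. Lett. {\bf 127}, 178 (1986).
\bibitem{Miller90} W.~H. Miller, R. Hernandez, N.~C. Handy, D. Jayatilaka, and A. Willetts, Chem. Phys. Lett. {\bf 172}, 62 (1990).
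\bibitem{SWW} R. Schubert, H. Waalkens, and S. Wiggins, Phys. Rev. Lett. {\bf 96}, 218302 (2006); arXiv:nlin/0510033.
\bibitem{WSW08} H. Waalkens, R. Schubert, and S. Wiggins, Nonlinearity {\bf 21}, R1 (2008).
\bibitem{GSWW10} A. Goussev, R. Schubert, H. Waalkens, and S. Wiggins, arXiv:1009.4872.
\bibitem{PollakCao} E. Pollak and J. Cao, J. Chem. Phys. {\bf 157}, 074109 (2022).
\bibitem{RPI} J. Du\v{s}ek, J.~E. Lawrence, and J.~O. Richardson, arXiv:2509.01454.
\bibitem{Hill} {\em Dealiased and chirped cosine instantons with a Hill determinant for ring-polymer tunneling factors}, arXiv:2612.20344.
\bibitem{barriertop} P. Briet, J.-M. Combes, and P. Duclos, Commun. Partial Differ. Equ. {\bf 12}, 201 (1987); J. Sj\"ostrand, Lecture Notes in Math. {\bf 1256}, 402 (1987); N. Kaidi and P. Kerdelhu\'e, Asymptot. Anal. {\bf 23}, 1 (2000).
\bibitem{highdim} J. Sj\"ostrand, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 58}, 1 (1993); V. Sordoni, Asymptot. Anal. {\bf 13}, 109 (1996).
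\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Chaps.~4 and~5.
\bibitem{Simon} B. Simon, {\em Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
\bibitem{AC} J. Aguilar and J.-M. Combes, Commun. Math. Phys. {\bf 22}, 269 (1971).
\bibitem{Davies} J.-M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973); E.~B. Davies, {\em Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).
\bibitem{Lions} J.-L. Lions and E. Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications I} (Springer, 1972), Chap.~3.
\bibitem{Keldysh} J. Schwinger, J. Math. Phys. {\bf 2}, 407 (1961); L.~V. Keldysh, Sov. Phys. JETP {\bf 20}, 1018 (1965).
\end{thebibliography}

\end{document}
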